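\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{A Necessary and Sufficient Maslov Index Criterion for Forced Bifurcation of Electromagnetic Geodesics of Fixed Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the energy-constrained Morse index theorem for electromagnetic geodesics at every energy, zero included, and with no assumption on the endpoints. For nonzero energy we then determine exactly, in terms of the Maslov index, the instants at which the Jacobi equation forces bifurcation. The metric may have any signature and the conjugate instants need not be isolated.
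\end{abstract}

\section{Introduction}

Fix a semi-Riemannian manifold $(M,g)$ of dimension $n\geq2$ and a closed $2$-form $\sigma$, both smooth, and define $Y$ by $\sigma[u,v]=g[u,Yv]$. The {\sl electromagnetic geodesics} are the solutions of
\begin{equation}\label{lorentz}
\frac{D}{dt}\dot\gamma=Y\dot\gamma ,
\end{equation}
and their energy $E=\frac12g[\dot\gamma,\dot\gamma]$ is conserved. Throughout, $\gamma$ is a nonconstant solution of energy $\kappa$, defined on a neighborhood of $[0,T]$. We study the following notion, due to Vit\'orio \cite{V}.

\begin{definition}
We call $t_0\in(0,T]$ an (energy-constrained) {\sl bifurcation instant} if there are electromagnetic geodesics $\gamma_j\neq\gamma$ of energy $\kappa$ and instants $t_j,t_j'\to t_0$ with
\[
\gamma_j(0)=\gamma(0),\qquad \dot\gamma_j(0)\to\dot\gamma(0),\qquad \gamma_j(t_j')=\gamma(t_j).
\]
\end{definition}

Two linear objects are attached to this problem in \cite{V}. The first is the path of {\sl index forms} $Q_s$, $0<s\leq T$, where $Q_s$ is the Hessian at $\gamma|_{[0,s]}$ of the action with fixed endpoints, free time and energy $\kappa$. For the second, take the tangent space of $E^{-1}(\kappa)$ at $\dot\gamma(t)$ modulo the direction of the flow. This is a symplectic space in which the vertical vectors form a Lagrangian subspace. Pulling that subspace back to time $0$ by the linearized flow gives a Lagrangian path $\ell(t)$. Since $\dot\gamma\neq0$, both objects also make sense for $\kappa=0$. We put
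\[
\nu(t)=\dim\bigl(\ell(t)\cap\ell(0)\bigr),\qquad
\mu_\kappa(a,b)=-\mu_\kappa(b,a)=\mu_{\ell(0)}\bigl(\ell|_{[a,b]}\bigr)\quad(a\leq b),
\]
where $\mu_{\ell(0)}$ is the Maslov index, and we call $t>0$ {\sl conjugate} if $\nu(t)>0$. Degenerate endpoints count with weight $\frac12$, both in the Maslov index and in the spectral flow $\sfl$; see Sec.~\ref{secprelim}.

The main theorem of \cite{V} states that $\sfl(Q,[\epsilon,T])=-\mu_\kappa(\epsilon,T)$ for small $\epsilon>0$, under three hypotheses: $\kappa\neq0$, $T$ is not conjugate, and $T$ is not conjugate for the fixed-time problem either. Under the same hypotheses, $\mu_\kappa(\epsilon,T)\neq0$ is shown to imply bifurcation. Earlier results of this type concern geodesics \cite{PPT}, the fixed-time problem for (\ref{lorentz}) \cite{PP}, and timelike trajectories \cite{GJ}. We first remove all three hypotheses.

\begin{theorem}\label{thmindex}
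For every $\kappa\in\R$ we have $\dim\ker Q_s=\nu(s)$ and
\[
\sfl(Q,[a,b])=-\mu_\kappa(a,b)\qquad\text{for all }0<a<b\leq T.
\]
\end{theorem}

\begin{theorem}\label{thmbif}
Let $\kappa\in\R$, and let $a,b\in(0,T]$ satisfy
\begin{equation}\label{crit}
\nu(a)=0\qquad\text{and}\qquad|\mu_\kappa(a,b)|>\tfrac12\nu(b).
\end{equation}
Then the closed interval between $a$ and $b$ contains a bifurcation instant.
\end{theorem}

Index theorems with degenerate endpoints are known for geodesics \cite{GPP} and for regular Lagrangians with fixed time \cite{Z}. At zero energy, however, the reduced system violates the Legendre condition, and the constrained Jacobi equation of \cite{V} is not defined. For convex Lagrangians, (\ref{crit}) becomes the known condition that two Morse index intervals be disjoint; see \cite[Ch.~8]{MW} and \cite{L}. In the lightlike case we obtain the following.

\begin{corollary}\label{cornull}
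Let $g$ be Lorentzian and $\kappa=0$, and suppose that there is no interval on which $Y\dot\gamma$ is proportional to $\dot\gamma$. Then $(0,T]$ contains finitely many conjugate instants, these are exactly the bifurcation instants, and for small $\epsilon>0$
\[
\sfl(Q,[\epsilon,T])=-\sum_{0<t<T}\nu(t)-\tfrac12\nu(T).
\]
\end{corollary}

Our main result is that, for $\kappa\neq0$, no criterion based on the Jacobi equation can detect more bifurcation instants than (\ref{crit}) does. Call a $1$-form $\vartheta$ {\sl admissible} if it is of class $C^2$ and its $2$-jet vanishes along $\gamma$. Then $\gamma$ is also an electromagnetic geodesic of the field $\sigma+d\vartheta$, with the same Jacobi equation.

\begin{definition}
An instant $t_0$ is {\sl forced} if it is a bifurcation instant for $\sigma+d\vartheta$ for every admissible $\vartheta$. It is {\sl essential} if each of its neighborhoods contains instants $a,b$ satisfying (\ref{crit}). It is {\sl tame} if, in smooth frames, the matrix of the symplectic pairing $\ell(0)\times\ell(t)\to\R$ has a minor of order $n-2$ that does not vanish to infinite order at $t_0$.
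\end{definition}

When $\kappa\neq0$, every instant is tame if $g$ is Riemannian or Lorentzian, if $n\leq4$, or if $g$ and $\sigma$ are real analytic (Lemma~\ref{lemnormal}).

\begin{theorem}\label{thmmain}
Let $\kappa\neq0$, let $t_0\in(0,T)$, and suppose that $\gamma|_{[0,T]}$ passes only once through $\gamma(t_0)$. Then $t_0$ is forced if, and only if, it is essential.

If $t_0$ is not essential, the form $\vartheta$ that prevents bifurcation at $t_0$ can be supported in any given neighborhood of $\gamma(t_0)$. If moreover $t_0$ is tame, $\vartheta$ can be taken of class $C^\infty$.
\end{theorem}

The assumption on $\gamma(t_0)$ only serves to separate the sheets of $\gamma$, and it always holds after pulling $g$ and $\sigma$ back to a tube around $\gamma$. Nothing is assumed about the set of conjugate instants, which can be any compact subset of $(0,T]$ already for spacelike Lorentzian geodesics \cite{PT}.

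\begin{corollary}\label{corisolated}
In the setting of Theorem~\ref{thmmain}, an isolated conjugate instant $t_0$ is forced if, and only if, the Maslov index across it is nonzero. If $g$ is Lorentzian, or if $g$ and $\sigma$ are analytic, this holds if, and only if, $t_0$ is a bifurcation instant for every smooth closed $2$-form with the same $1$-jet as $\sigma$ along $\gamma$.
\end{corollary}

The hypothesis $\kappa\neq0$ cannot be dropped from Theorem~\ref{thmmain}. Along a null geodesic with $\sigma=0$ all instants are conjugate, so none is essential; yet the curves $\gamma(ct)$ show that all are forced. We do not know whether $\vartheta$ can be taken smooth at an instant that is not tame. One may also perturb the metric instead of the field (Remark~\ref{remconformal}). For $\sigma=0$ this gives a converse to the bifurcation theorem for geodesics of \cite{PPT}.

Two earlier results are close to Theorem~\ref{thmmain}. Alexander and Fitzpatrick \cite{AF} proved that, for abstract families of functionals, a nonzero spectral flow is necessary for the linearization to force bifurcation at an isolated singular point. There the functional may be perturbed freely and separately for each value of the parameter, whereas here a single field on $M$ must serve all instants. Marchesi, Portaluri and Waterstraat \cite{MPW} gave an explicit example of a conjugate point that is not a bifurcation point. Their quartic $x^3y+xy^3$ is one ingredient of our Lemma~\ref{lemmodel}.

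Sec.~\ref{secprelim} fixes conventions. In Sec.~\ref{secsetup} we reduce the flow to the energy level and rewrite the index form without dividing by $\kappa$. Sec.~\ref{secgen} encodes bifurcation in a generating function and shows how an electric potential can alter that function. Sec.~\ref{secmatrices} contains the facts on paths of symmetric matrices needed for Theorem~\ref{thmmain}. The results stated above are proved in Sec.~\ref{secproofs}.

\section{The Maslov index, the spectral flow and bifurcation}\label{secprelim}

\subsection{The Maslov index.}

Let $L_0,L_1$ be transverse Lagrangian subspaces. A Lagrangian $L$ transverse to $L_1$ is the graph of a map $\Gamma:L_0\to L_1$, and we put $\varphi(L)=\omega[\Gamma\cdot,\cdot]|_{L_0}$. The Maslov index $\mu_{L_0}$ is additive under concatenation, and on a path $\ell|_{[a,b]}$ transverse to $L_1$ it equals $\frac12\sig\varphi(\ell(b))-\frac12\sig\varphi(\ell(a))$; see \cite[Cor.~5.2.4]{PTbook}. Up to an overall sign convention it is the index of \cite{RS}. The naturality and antisymmetry of the index of pairs in \cite{RS} give, for every path $\Phi_t$ of symplectic maps,
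\begin{equation}\label{inverse}
\mu_{L_0}(\Phi_t^{-1}L_0)=-\mu_{L_0}(\Phi_tL_0).
\end{equation}
On $\R^{2m}$ we use $\omega[(y,\eta),(y',\eta')]=\eta\cdot y'-y\cdot\eta'$ and $L_1=\{\eta=0\}$. Then
\begin{equation}\label{chart}
L_0=\{y=S_0\eta\},\quad L=\{y=S_1\eta\}\qquad\Longrightarrow\qquad\varphi(L)\cong S_0-S_1 .
\end{equation}

\subsection{The spectral flow.}

For paths with invertible endpoints we use the spectral flow of \cite{FPR}. If $Q_s$ is any path of Fredholm quadratic forms, represented by self-adjoint operators $\mathsf L_s$, we set
\[
\sfl(Q,[a,b])=\tfrac12\sfl(\mathsf L+\delta,[a,b])+\tfrac12\sfl(\mathsf L-\delta,[a,b])\qquad(\delta>0\text{ small}).
\]
This number is additive under concatenation and direct sums, vanishes on invertible paths, and equals $\frac12\sig Q_b-\frac12\sig Q_a$ in finite dimension. It is also invariant under cogredience $\mathsf L\mapsto\mathsf M^*\mathsf L\mathsf M$. Indeed, adding $\pm\delta P$ to a self-adjoint Fredholm operator makes it invertible for small $\delta>0$, uniformly for $P$ in a compact set of positive invertible operators. Hence $\mathsf M^*(\mathsf L\pm\delta)\mathsf M$ can be deformed linearly into $\mathsf M^*\mathsf L\mathsf M\pm\delta$ through paths with invertible endpoints.

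\subsection{Bifurcation in finite dimension.}

The next lemma is classical.

\begin{lemma}\label{lemgroups}
Let $f_s$ be $C^2$ functions on a closed ball around $0\in\R^d$, depending $C^2$-continuously on $s$ in an interval, each having $0$ as its only critical point. Let $S_s=D^2f_s(0)$. If $S_a$ is invertible, then $|\sig S_b-\sig S_a|\leq\dim\ker S_b$ for all $b$.
\end{lemma}
\begin{proof}
We use three facts from \cite[Ch.~8]{MW}. The critical groups of $f_s$ at $0$ do not depend on $s$. For $s=a$, the group of degree $\ind S_a$ is nonzero. For $s=b$, the groups vanish in all degrees outside $[\ind S_b,\ind S_b+\dim\ker S_b]$. Thus $\ind S_a$ lies in this interval, which is equivalent to the claim.
\end{proof}

\section{The variational setup}\label{secsetup}

In this section $\kappa$ is arbitrary. From now on $m=n-1$.

\subsection{A tube around $\gamma$.}

Since $\gamma$ is an immersion, there is a local diffeomorphism from a tube $(-\delta,T+\delta)\times\{|y|<\delta\}\subset\R\times\R^m$ to $M$ that sends $(t,0)$ to $\gamma(t)$. We pull $g$ and $\sigma$ back to the tube. Solutions close to $\gamma$ lift to it, so this changes neither $Q$, nor $\ell$, nor the bifurcation instants. We write $q=(\tau,y)$, $\Pi q=y$ and $e=(1,0)$, so that $\gamma(t)=te$.

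On the tube $\sigma=d\theta$, and (\ref{lorentz}) is the Euler--Lagrange equation of
\[
\mathcal L(q,v)=\tfrac12g[v,v]+\theta[v]+\kappa .
\]
Its momentum is $p=(p_\tau,\eta)=gv+\theta$. Let $(p_\tau(t),\eta(t))$ be the momentum of $\gamma$. After subtracting from $\theta$ the differential of $\int_0^\tau p_\tau\,dt+\eta(\tau)\cdot y$, we may assume that $p=0$ along $\gamma$. Then $\theta[e]=-2\kappa$ along $\gamma$, and the Euler--Lagrange equation gives
\begin{equation}\label{flatL}
\mathcal L(te,e)=0,\qquad d\mathcal L(te,e)=0\qquad\text{for all }t.
\end{equation}
Differentiating in $t$, we see that $(e,0)$ is in the kernel of $D^2\mathcal L(te,e)$. Therefore
\begin{equation}\label{hessL}
D^2\mathcal L(te,e)[(X,w),(X,w)]=g_tw\cdot w+2N_ty\cdot w+R_ty\cdot y,\qquad y=\Pi X,
\end{equation}
where $g_t$ is the matrix of $g$ at $te$, and $N_t$ and $R_t=R_t^T$ are smooth matrices.

\subsection{The flow on the energy level.}

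The Hamiltonian is $H=\frac12g^{-1}[p-\theta,p-\theta]$, and $dH=dp_\tau$ along $\gamma$. Near $\gamma$ the level $H=\kappa$ is thus a graph $p_\tau=-h(\tau,y,\eta)$ with $h=O(|y|^2+|\eta|^2)$. Its trajectories, parametrized by $\tau$, are the solutions of
\begin{equation}\label{reduced}
\dot y=\partial_\eta h(t,y,\eta),\qquad\dot\eta=-\partial_yh(t,y,\eta);
\end{equation}
see \cite[\S45]{A}. So $t_0$ is a bifurcation instant exactly when (\ref{reduced}) has nonzero solutions, tending to zero, with $y(0)=y(t_j)=0$ and $t_j\to t_0$.

Let $h_2$ be the quadratic part of $h$ in $(y,\eta)$. A Jacobi field $X$ with $w=\dot X$ and $y=\Pi X$ has momentum variation $g_tw+N_ty$, and it is tangent to the level when this covector annihilates $e$. Hence the linear system of $h_2$ is
\begin{equation}\label{linear}
g_tw+N_ty=\Pi^T\eta,\qquad\dot y=\Pi w,\qquad\dot\eta=N_t^Tw+R_ty .
\end{equation}
In particular $\dot y=C_ty+B_t\eta$ for some matrix $C_t$, where
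\[
B_t=\Pi g_t^{-1}\Pi^T\quad\text{is isometric to the restriction of $g$ to }\dot\gamma(t)^\perp .
\]
Thus $B_t$ is invertible if, and only if, $\kappa\neq0$. Let $\Phi_t$ be the flow of (\ref{linear}) starting at time $0$, and let $L_0=\{y=0\}$. Then $\ell(t)=\Phi_t^{-1}L_0$. We put $\Lambda_t=\Phi_tL_0$.

Replacing $\theta$ by $\theta+c\,y\cdot dy$ preserves (\ref{flatL}) and replaces $\eta$ by $\eta+cy$. If $(\mathsf Y,\mathsf H)$ is a frame of the Lagrangian $\Lambda_{t_0}$, the polynomial $\det(\mathsf H+c\mathsf Y)$ is nonzero at $c=\sqrt{-1}$, hence at some real $c$. So we can always arrange that
\begin{equation}\label{adapted}
\Lambda_s=\{y=\Theta_s\eta\}\qquad\text{for $s$ near }t_0,
\end{equation}
with $\Theta_s$ symmetric. We then say that $\theta$ is {\sl adapted} to $t_0$.

\subsection{The index form.}

Up to a constant, the local action functional of \cite{V} is
\[
\mathcal A(x,r)=r\int_0^1\mathcal L(x,\dot x/r)\,dt ,
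\]
where $r>0$ and $x$ is an $H^1$ path from $0$ to $se$. Its critical points are the electromagnetic geodesics of energy $\kappa$ with these endpoints. The form $Q_s$ is its Hessian, on $H^1_0([0,1],\R^n)\times\R$, at $(x_s,s)$, where $x_s(t)=ste$. Other frames along $\gamma$ give cogredient paths.

The next proof treats $Q_s$ as a linear-quadratic problem with an endpoint constraint, a standard point of view in control theory \cite{AS}.

\begin{proposition}\label{propsplit}
Let $\theta$ be adapted to $t_0>0$, and let $\mathfrak h(z,\zeta)=2z\cdot\zeta$ on $\R^m\times\R^m$. For $s$ near $t_0$, the path $Q_s\oplus\mathfrak h$ is cogredient to $I_s\oplus(-\Theta_s)$ for a path $I_s$ of invertible forms. In particular $Q_s$ is Fredholm.
\end{proposition}
\begin{proof}
Let $(X,\xi)$ be a variation of $(x_s,s)$, with $X$ reparametrized on $[0,s]$. The corresponding variation of the velocity $\dot x/r$ is $w=\dot X-(\xi/s)e$. For $w\in L^2([0,s],\R^n)$ put $y(t)=\int_0^t\Pi w$ and $\mathcal E_sw=y(s)$. The map $(X,\xi)\mapsto w$ is an isomorphism onto $\ker\mathcal E_s$, and $y=\Pi X$. By (\ref{flatL}) and (\ref{hessL}), it carries $Q_s$ to the restriction to $\ker\mathcal E_s$ of
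\[
I_s[w,w]=\int_0^s\bigl(g_tw\cdot w+2N_ty\cdot w+R_ty\cdot y\bigr)\,dt .
\]
After rescaling $[0,s]$ to $[0,1]$, all these objects depend continuously on $s$, and $\ker\mathcal E_s$ is a fixed subspace.

The form $I_s$ on $L^2$ is represented by multiplication by $g_t$ plus a compact operator. Given $w$, let $\eta$ solve the third equation in (\ref{linear}). Integration by parts gives
\begin{equation}\label{green}
I_s[w,w']=\int_0^s(g_tw+N_ty-\Pi^T\eta)\cdot w'\,dt+\eta(s)\cdot\mathcal E_sw' .
\end{equation}
Choosing $\eta(s)=0$, we see that $\ker I_s$ consists of the solutions of (\ref{linear}) with $y(0)=0$ and $\eta(s)=0$. By (\ref{adapted}), $I_s$ is invertible.

Consider the form $\mathcal B_s(w,\zeta)=I_s[w,w]+2\zeta\cdot\mathcal E_sw$ on $L^2\times\R^m$. Let $w_\zeta$ come from the solution of (\ref{linear}) with $y(0)=0$ and $\eta(s)=\zeta$. Then $\mathcal E_sw_\zeta=\Theta_s\zeta$, and (\ref{green}) gives
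\[
\mathcal B_s(w,\zeta)=I_s[w+w_\zeta,w+w_\zeta]-\Theta_s\zeta\cdot\zeta .
\]
On the other hand, write $w=w_0+s^{-1}\Pi^Tz$ with $z=\mathcal E_sw$ and $w_0\in\ker\mathcal E_s$. Collecting the terms that contain $z$, we get
\[
\mathcal B_s(w,\zeta)=I_s[w_0,w_0]+2z\cdot\bigl(\zeta+\mathcal T_s(w_0,z)\bigr)
\]
for a continuous path of bounded linear maps $\mathcal T_s$. These two expressions show that $\mathcal B_s$ is cogredient both to $I_s\oplus(-\Theta_s)$ and to $Q_s\oplus\mathfrak h$.
\end{proof}

\section{Generating functions and electric potentials}\label{secgen}

\subsection{The generating function.}\label{subsecgen}

Let $t_0\in[0,T]$, let $\theta$ be adapted to $t_0$, and take $t_1<t_0<t_2$ close to $t_0$. Near the origin, the values at time $t_1$ of the solutions of (\ref{reduced}) with $y(0)=0$ form a Lagrangian graph $y=\nabla F(\eta)$, with $F(0)=0$. For $t\in[t_1,t_2]$ and small $\xi\in\R^m$ there is a unique small solution with $\eta(t_1)=\xi$ and $y(t)=0$. Along it we put
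\[
G_t(\xi)=y(t_1)\cdot\xi+\int_{t_1}^t(\eta\cdot\dot y-h)\,ds .
\]
If $\xi$ and $h$ are varied, Hamilton's equations give
\begin{equation}\label{variation}
\delta G_t=y(t_1)\cdot\delta\xi-\int_{t_1}^t\delta h\,ds .
\end{equation}
In particular $y(t_1)=\nabla G_t(\xi)$. We set
\[
f_t=F-G_t,\qquad S_t=D^2f_t(0).
\]
The small critical points of $f_t$ correspond to the small solutions with $y(0)=y(t)=0$. Hence {\sl $t_0>0$ is a bifurcation instant if, and only if, there are $(t_j,\xi_j)\to(t_0,0)$ with $\xi_j\neq0$ and $\nabla f_{t_j}(\xi_j)=0$.} The map $\Phi_{t_1}$ sends $\ell(0)$ and $\ell(t)$ to the graphs of $D^2F(0)$ and $D^2G_t(0)$. By (\ref{chart}),
\begin{equation}\label{muS}
\nu(t)=\dim\ker S_t,\qquad\mu_\kappa(a,b)=\tfrac12\sig S_b-\tfrac12\sig S_a\qquad(t,a,b\in[t_1,t_2]).
\end{equation}

The symplectic matrix $\Phi_t\Phi_{t_1}^{-1}$ has an invertible upper left block $A_t$, and $G_{t_1}=0$. So it factors as
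\begin{equation}\label{factor}
\begin{pmatrix}I&0\\K_t&I\end{pmatrix}
\begin{pmatrix}A_t&0\\0&A_t^{-T}\end{pmatrix}
\begin{pmatrix}I&S_t-S_{t_1}\\0&I\end{pmatrix},\qquad K_t=K_t^T .
\end{equation}
The first block row of the generator of such a product is $(C,B)$, where
\begin{equation}\label{toprow}
B=A\dot SA^T,\qquad\dot A=(C+BK)A .
\end{equation}
The solutions of (\ref{linear}) with $\eta(t_1)=\xi$ satisfy, for $s\in[t_1,t_2]$,
\begin{equation}\label{fields}
y(s)=A_sS_s\xi\quad\text{if }y(0)=0,\qquad\qquad y(s)=A_s(S_s-S_t)\xi\quad\text{if }y(t)=0 .
\end{equation}

\subsection{Prescribing the generating function.}\label{subsecprescribe}

Now let $\kappa\neq0$ and $t_1>0$. By (\ref{toprow}), $\dot S_t$ is invertible. Let $V(\tau,y)$ be a function that vanishes for $\tau\leq t_1$. Replacing $\theta$ by $\theta-Vd\tau$ replaces $p_\tau$ by $p_\tau+V$ in $H$, and therefore it replaces $h$ by $h+V$. When $V=O(|y|^3)$, we denote the new generating function by $f_t^V$.

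\begin{lemma}\label{lemjets}
Let $d_0\geq3$. Let $P_t(\xi)$ be a polynomial in $\xi$ with terms of degrees $3,\dots,d_0$ only, whose coefficients are smooth near $t_0$. There is a smooth $V=O(|y|^3)$, compactly supported in $(t_1,t_2)\times\{|y|<\delta\}$, such that for $t$ near $t_0$
\[
f^V_t(\xi)=\tfrac12S_t\xi\cdot\xi+P_t(\xi)+O(|\xi|^{d_0+1}).
\]
\end{lemma}
\begin{proof}
Put $Z(s,t)=A_s(S_s-S_t)/(s-t)$. This matrix is smooth, and $Z(t,t)=A_t\dot S_t$ is invertible. Let $V=O(|y|^3)$, and let $U(s,y)$ be a homogeneous polynomial of degree $d\geq3$ in $y$. The Hamiltonians $h+V+\varepsilon U$ all have the same quadratic part. Integrating (\ref{variation}) over $\varepsilon\in[0,1]$ and using (\ref{fields}), we get
\[
f_t^{V+U}(\xi)-f_t^V(\xi)=\int_{t_1}^t(s-t)^d\,U(s,Z(s,t)\xi)\,ds+O(|\xi|^{d+1}).
\]

We claim that the integral can be made equal to any given smooth family $P'_t$ of forms of degree $d$ that vanishes near $t_1$. Differentiating this equation $d+1$ times in $t$ gives
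\[
(-1)^dd!\,U(t,Z(t,t)\xi)+\int_{t_1}^t\partial_t^{d+1}\bigl[(s-t)^dU(s,Z(s,t)\xi)\bigr]ds=\partial_t^{d+1}P'_t(\xi).
\]
This is a linear Volterra equation of the second kind, with smooth kernel, for a function with values in the finite-dimensional space of forms of degree $d$. It has a unique solution on $[t_1,t_2]$, which is smooth and vanishes near $t_1$. Both sides of the original equation then vanish near $t_1$, so they agree everywhere. This proves the claim.

We now correct the degrees $d=3,\dots,d_0$ in turn. Finally we cut $V$ off near $t_2$ and away from $y=0$, which does not alter $f^V$ near $(t_0,0)$.
\end{proof}

Piccione and Tausk \cite{PT} showed that every Lagrangian path with nondegenerate derivative comes from a Jacobi equation. We need the following perturbative version of this fact.

\begin{lemma}\label{lemlinear}
Let $\tilde S$ be a path of symmetric matrices on $[t_1,t_2]$ that is $C^\infty$-close to $S$ and equal to $S$ near $t_1$. There is a smooth potential $W(t,y)$, quadratic in $y$ and zero for $t$ below or near $t_1$, such that the solutions of the system of $h_2+W$ with $y(0)=0$ satisfy
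\[
y(t)=\tilde A_t\tilde S_t\,\eta(t_1)\qquad(t_1\leq t\leq t_2),
\]
with $\tilde A_t$ invertible. Moreover $W$ depends smoothly on parameters, and its coefficients tend to $0$ in $C^\infty$ as $\tilde S\to S$ in $C^\infty$.
\end{lemma}
\begin{proof}
Consider the ordinary differential equation
\[
\dot{\tilde A}=(C+B\tilde K)\tilde A,\quad\tilde A_{t_1}=I,\qquad\text{where}\quad
\tilde K=\tfrac12B^{-1}\bigl(\dot B-CB-BC^T-\tilde A\,\ddot{\tilde S}\,\tilde A^T\bigr)B^{-1}.
\]
Differentiating the first identity in (\ref{toprow}) shows that for $\tilde S=S$ the solution is $\tilde A=A$, with $\tilde K=K$. So for $\tilde S$ close to $S$ an invertible solution exists on $[t_1,t_2]$, and $(\tilde A,\tilde K)$ is $C^\infty$-close to $(A,K)$ and equal to it near $t_1$.

The matrix $\Delta=\tilde A\dot{\tilde S}\tilde A^T-B$ vanishes at $t_1$ and satisfies $\dot\Delta=(C+B\tilde K)\Delta+\Delta(C+B\tilde K)^T$. Hence $\Delta=0$, and (\ref{toprow}) holds for $(\tilde A,\tilde K,\tilde S)$. The corresponding product (\ref{factor}) is therefore a symplectic path whose generator has first block row $(C,B)$. This means that its Hamiltonian differs from $h_2$ by a quadratic form $W$ in $y$ alone. The formula for $y(t)$ follows as in (\ref{fields}).
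\end{proof}

\section{Paths of symmetric matrices}\label{secmatrices}

In this section $S_t$ is a smooth path of symmetric $m\times m$ matrices on an open interval $J$, and $\cong$ denotes cogredience by a smooth path of invertible matrices. A function is {\sl flat} at a point if it vanishes there to infinite order.

\begin{definition}
The path $S$ has {\sl type $k$} if $\ind S_t\leq k\leq\ind S_t+\dim\ker S_t$ for all $t\in J$. It has {\sl type $*$} if $\det S_t=0$ for all $t\in J$.
\end{definition}

\subsection{The tame case.}

\begin{lemma}\label{lemnormal}
Near any $t_0\in J$ we have
\begin{equation}\label{normal}
S_t\cong\diag\bigl(\pm(t-t_0)^{k_1},\dots,\pm(t-t_0)^{k_{m-r}}\bigr)\oplus D_t ,
\end{equation}
where $k_i\geq0$ and $D$ is an $r\times r$ block that is flat at $t_0$. For the path of Sec.~\ref{subsecgen}, $t_0$ is tame if, and only if, $r\leq1$. When $\kappa\neq0$, this holds if $g$ is Riemannian or Lorentzian, if $n\leq4$, or if $g$ and $\sigma$ are analytic.
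\end{lemma}
\begin{proof}
If $S$ is not flat at $t_0$, then $S_t=(t-t_0)^{k_1}\hat S_t$ with $\hat S$ smooth and $\hat S_{t_0}v\cdot v\neq0$ for some $v$. We split off $v$ orthogonally with respect to $\hat S_t$, normalize it, and proceed by induction. This gives (\ref{normal}). The number $r$ is the corank of the Taylor series of $S$ over the field of formal Laurent series. Since $S_t$ is, up to sign, a matrix of the pairing $\ell(0)\times\ell(t)\to\R$, tameness means $r\leq1$.

The subspace corresponding to $D$ is totally isotropic for $\dot S_{t_0}$. By (\ref{toprow}), $\dot S_{t_0}$ is isometric to $g$ on $\dot\gamma(t_0)^\perp$, which is nondegenerate for $\kappa\neq0$. So $r\leq1$ if $g$ is Riemannian or Lorentzian, or if $m\leq3$. At $t_0=0$ we have $S_0=0$ and $\dot S_0$ is invertible, so small positive instants are not conjugate. In the analytic case the determinant of the pairing is thus a nonzero analytic function in analytic frames, and $r=0$ everywhere.
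\end{proof}

Call a diagonal path $\diag(d_1,\dots,d_m)$ {\sl balanced} at $t_0$ if there are signs $\epsilon_i^\pm$, with as many minus signs among the $\epsilon_i^+$ as among the $\epsilon_i^-$, such that $\epsilon_i^\pm d_i(t)\geq0$ for $\pm(t-t_0)\geq0$. We then match the indices whose sign changes upwards with those whose sign changes downwards. This splits $\{1,\dots,m\}$ into
\begin{equation}\label{pairs}
\text{singletons $i$ with }\epsilon_id_i\geq0,\qquad\text{and pairs $\{i,j\}$ with }d_id_j\leq0,\quad d_i(t_0)=d_j(t_0)=0,
\end{equation}
where $\epsilon_i=\epsilon_i^+=\epsilon_i^-$ for a singleton.

\begin{lemma}\label{lemmodel}
Let $S$ have type $k$ or type $*$, with $r\leq1$ at $t_0$. There is a polynomial $P_t(\xi)$ with terms of degrees $3$ and $4$ only, smooth in $t$, and a constant $c>0$, such that $|S_t\xi+\nabla P_t(\xi)|\geq c|\xi|^5$ near $(t_0,0)$.
\end{lemma}
\begin{proof}
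By (\ref{normal}) we may assume that $S=\diag(d_1,\dots,d_m)$ with $d_i=\pm(t-t_0)^{k_i}$ for $i<m$. In type $*$ we have $d_m\equiv0$. We take $P=\xi_m|\xi|^2$, and the last component of $S_t\xi+\nabla P$ is at least $|\xi|^2$.

In type $k$, let $k'_\pm$ be the number of negative entries among $d_1,\dots,d_{m-1}$ for $\pm(t-t_0)>0$. On that side, either $k=k'_\pm$ and $d_m\geq0$, or $k=k'_\pm+1$ and $d_m\leq0$. So the path is balanced. With the splitting (\ref{pairs}), we take
\[
P=\sum_{\text{singletons}}\epsilon_i\xi_i^4+\sum_{\text{pairs}}\xi_i\xi_j(\xi_i^2+\xi_j^2).
\]
For a singleton, $|d_i\xi_i+4\epsilon_i\xi_i^3|\geq4|\xi_i|^3$. For a pair write $(x,z)=(\xi_i,\xi_j)$. We may assume that $|z|\leq|x|\leq\frac12$, $x\neq0$ and $|d_j|\leq1$. The two components of the gradient are
\[
\alpha=d_ix+z(3x^2+z^2),\qquad\beta=d_jz+x(x^2+3z^2).
\]
Suppose that $|\alpha|,|\beta|\leq|x|^5$. The second formula shows that $d_jz$ has the sign of $-x$ and that $|z|\geq|x|^3/2$. Then $|z|(3x^2+z^2)>|x|^5$, and the first formula shows that $d_ix$ has the sign of $-z$. Thus $d_id_j>0$, a contradiction. The lemma follows by looking at the singleton or pair that contains the largest coordinate of $\xi$.
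\end{proof}

\subsection{The general case.}

A {\sl family} will mean a smooth map of $(\lambda,t)\in(0,1]\times J$. Convergence of a family will mean $C^\infty$ convergence on compact subsets of $J$ as $\lambda\to0$.

\begin{proposition}\label{propresolution}
Let $S$ have type $k$ or type $*$. There is a family of symmetric matrices $S^\lambda\to S$ such that
\begin{enumerate}
\item in type $k$, every $S^\lambda_t$ is invertible and has index $k$;
\item in type $*$, there is a family of nonzero vectors $v^\lambda_t$ with $S_t^\lambda v_t^\lambda=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call such a family a {\sl resolution}. It is enough to construct one for small $\lambda$. We use two elementary devices.

(a) For any family $E^\lambda$ there is a smooth $c(\lambda)>0$ with $c(\lambda)E^\lambda\to0$. Also, by reparametrizing $\lambda$, a convergent family can be made to converge as fast as we wish.

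(b) A family with values in a connected manifold is smoothly homotopic to any given constant, because its domain is convex. By substituting a cutoff function for the homotopy parameter, we can keep the family on a closed set and make it equal to that constant on a disjoint closed set. We call this {\sl freezing}. It applies to the invertible symmetric matrices of a given index, and to the nonzero vectors in dimension at least $2$.

We argue by induction on $m$. The case $m=0$ is trivial, and so is type $*$ for $m=1$.

\medskip\noindent
{\sl Step 1: local resolutions can be glued.}
Suppose that resolutions $S_1^\lambda,S_2^\lambda$ are given on two overlapping intervals, the first to the left of the second. The overlap contains a compact interval $J_0$ near which $S$ has constant rank. After a cogredience, $S=N\oplus0$ there, with $N$ invertible. Taking Schur complements, we have on $J_0$, for small $\lambda$,
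\[
S_i^\lambda=P_i^T(N_i\oplus E_i)P_i,\qquad P_i\to I,\quad N_i\to N,\quad E_i\to0 .
\]
We join $P_1$ to $P_2$, and $N_1$ to $N_2$, by a fixed partition of unity. Let $\chi:J_0\to[0,1]$ be smooth, zero near the ends, and equal to $1$ near the middle third.

In type $k$, the blocks $E_1$ and $E_2$ are invertible and have the same index. Freezing both to the same constant near the midpoint gives an invertible family $E$, equal to $E_1$ on the first third and to $E_2$ on the last. We use the block $(1-\chi+c(\lambda)\chi)E$, which tends to $0$ for a suitable $c$, by (a).

In type $*$, we have $P_iv_i=(0,e_i)$ with $e_i\neq0$ and $E_ie_i=0$. We use the block $(1-\chi)E_1$ on the left half and $(1-\chi)E_2$ on the right half. On the middle third, where this block vanishes, we join $e_1$ to $e_2$ by freezing. If the block has size $1$, we first change the sign of $v_2$ if necessary, so that $e_1$ and $e_2$ lie in the same half-line.

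Doing this successively along a locally finite chain of intervals, we see that $S$ has a resolution on every open interval on which it has one locally.

\medskip\noindent
{\sl Step 2: there is a resolution near any point where $S$ is not flat.}
Let the point be $t=0$, and write (\ref{normal}) as $\Delta\oplus D$. The block $D$ has size less than $m$. In type $*$, $\det D$ vanishes for $t\neq0$, hence everywhere, and the induction hypothesis applies to $D$.

In type $k$, the block $D$ has type $k-\ind\Delta_t$ on each side of $0$. By induction it has a resolution $D^\lambda$ on each side. Let $\chi_\lambda(t)=\chi(t/\lambda)$, where $\chi:\R\to[0,1]$ is smooth, has compact support and equals $1$ on $[-3,3]$. Since $D$ is flat, $\chi_\lambda D\to0$. By (a) we may assume that $(1-\chi_\lambda)(D^\lambda-D)\to0$.

Freezing on each side, we obtain a family $E^\lambda$ that equals $D^\lambda$ for $|t|\geq3\lambda$ and is a constant diagonal matrix on each of the intervals $\lambda\leq\pm t\leq2\lambda$. On $|t|\leq\lambda$ we join these two matrices by a fixed diagonal function of $t/\lambda$ that is invertible for $t\neq0$. For a suitable $c$,
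\[
\hat S^\lambda=\Delta\oplus\bigl(1-\chi_\lambda+c(\lambda)\chi_\lambda\bigr)E^\lambda\longrightarrow\Delta\oplus D .
\]
The matrix $\hat S_t^\lambda$ is invertible of index $k$ for $t\neq0$. For $|t|\leq\lambda$ it is diagonal and balanced, with signs independent of $\lambda$.

Let $\Omega$ be the symmetric matrix with $\Omega_{ii}=\epsilon_i$ for the singletons of (\ref{pairs}), $\Omega_{ij}=\Omega_{ji}=1$ for the pairs, and zeros elsewhere. We add $c'(\lambda)\beta(t/\lambda)\Omega$ to $\hat S^\lambda_t$. Here $\beta\geq0$ is a bump function supported in $(-1,1)$ with $\beta(0)>0$, and $c'>0$ is chosen by (a). Every singleton entry is now nonzero, and every $2\times2$ block has negative determinant. So the new matrices are invertible, and by continuity they have index $k$.

\medskip\noindent
{\sl Step 3: the flat points.}
Let $\mathcal Z\subset J$ be the closed set of points where $S$ is flat. By Steps 1 and 2, $S$ has a resolution $\tilde S^\lambda$ on each component of $J\setminus\mathcal Z$, so we may assume $\mathcal Z\neq\emptyset$. Mollification gives a family $\chi_\lambda:J\to[0,1]$ that equals $1$ where $\dist(t,\mathcal Z)\leq\lambda$, vanishes where $\dist(t,\mathcal Z)\geq3\lambda$, and satisfies $|\partial_t^j\chi_\lambda|\leq C_j\lambda^{-j}$. By Taylor's formula, $\chi_\lambda S\to0$. By (a) we may therefore assume that $(1-\chi_\lambda)\tilde S^\lambda\to S$.

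In type $k$, we keep $\tilde S^\lambda$ where $\dist(t,\mathcal Z)\geq\lambda$ and freeze it where $\dist(t,\mathcal Z)\leq\lambda/2$, using the same constant on all components. The result extends by that constant to an invertible family $E^\lambda$ of index $k$ on $J$. For a suitable $c$, the family $(1-\chi_\lambda+c(\lambda)\chi_\lambda)E^\lambda$ is a resolution. In type $*$, we take $S^\lambda=(1-\chi_\lambda)\tilde S^\lambda$ and freeze the kernel vectors in the same way. They are only modified where $S^\lambda=0$.
\end{proof}

\section{Proofs of the main results}\label{secproofs}

\subsection{Proof of Theorem \ref{thmindex}.}

Both sides are additive, so we may assume that $[a,b]$ lies in an interval on which Proposition~\ref{propsplit} holds. That proposition gives $\dim\ker Q_s=\dim\ker\Theta_s=\nu(s)$ and
\[
\sfl(Q,[a,b])=\tfrac12\sig(-\Theta_b)-\tfrac12\sig(-\Theta_a).
\]
By (\ref{chart}) the right-hand side is $\mu_{L_0}(\Lambda|_{[a,b]})$, and by (\ref{inverse}) this is $-\mu_\kappa(a,b)$.\qed

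\subsection{Proof of Theorem \ref{thmbif} and Corollary \ref{cornull}.}

Let $J$ be the closed interval between $a$ and $b$, and let $E_1,\dots,E_n$ be a $g$-orthonormal frame along $\gamma$. The functionals
\[
\mathcal F_s(v,\rho)=\mathcal A\Bigl(x_s+\sum_iv_iE_i(s\,\cdot),\ s(1+\rho)\Bigr),\qquad s\in J,
\]
form a smooth family near the origin of $H_0^1\times\R$. Their Hessians at the origin are cogredient to $Q_s$, and equal $s^{-1}\sum_i\pm\int_0^1\dot v_i^2\,dt$ plus a continuous path of compact forms. Let $\mathbb H_N$ be the space of all $(v,0)$ such that the first $N$ sine coefficients of $v$ vanish. The norm of the compact part on $\mathbb H_N$ tends to $0$ as $N\to\infty$, uniformly in $s\in J$. So for large $N$ all the Hessians are invertible on $\mathbb H_N$.

By the implicit function theorem we can eliminate the $\mathbb H_N$ variable. This gives a smooth family $\hat f_s$ of functions on a ball in a finite-dimensional complement, whose critical points correspond to the small critical points of $\mathcal F_s$. The Hessian $D^2\hat f_s(0)$ is the Schur complement of an invertible block, so it has the same nullity and the same spectral flow as $Q_s$.

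By Theorem~\ref{thmindex} and (\ref{crit}), the conclusion of Lemma~\ref{lemgroups} fails for $\hat f$. Hence there are $s_j\to t_0\in J$ and nonzero critical points of $\mathcal F_{s_j}$ that tend to $0$. They are electromagnetic geodesics of energy $\kappa$ from $\gamma(0)$ to $\gamma(s_j)$, with durations tending to $t_0$. They differ from $\gamma$ because $\gamma$ is injective in the tube. Along a subsequence their velocities converge almost everywhere, hence also at $t=0$ by continuous dependence on initial data. This proves Theorem~\ref{thmbif}.

\medskip
In the setting of Corollary~\ref{cornull}, $g$ is positive semidefinite on $\dot\gamma^\perp$. So by (\ref{toprow}), $\dot S_t\geq0$ near any $t_0\in[0,T]$. We claim that $S_b-S_a$ is positive definite for $a<b$.

Otherwise some $\xi\neq0$ satisfies $\dot S_t\xi=0$ on $[a,b]$, and (\ref{fields}) gives a nonzero solution of (\ref{linear}) with $y=0$ on $[a,b]$. On this interval it comes from a Jacobi field $\rho\dot\gamma$ of (\ref{lorentz}), and $\dot\rho\neq0$ because $\dot\rho\,g_te=\Pi^T\eta\neq0$. Since $\dot\gamma$ is itself a Jacobi field, the linearization of (\ref{lorentz}) reduces to $\ddot\rho\,\dot\gamma+\dot\rho\,Y\dot\gamma=0$. This contradicts the hypothesis.

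Thus all eigenvalues of $S_t$ are strictly increasing. By (\ref{muS}) and compactness, there are finitely many conjugate instants, and $\mu_\kappa(\epsilon,T)=\sum_{0<t<T}\nu(t)+\frac12\nu(T)$. The formula follows from Theorem~\ref{thmindex}. The Maslov index across a conjugate instant $t_0$ is $\nu(t_0)>0$, so $t_0$ is a bifurcation instant by Lemma~\ref{lemgroups} applied to $f_t$. Conversely, if $S_{t_0}$ is invertible, the implicit function theorem excludes bifurcation at $t_0$.\qed

\subsection{Proof of Theorem \ref{thmmain} and Corollary \ref{corisolated}.}

Suppose that $t_0$ is essential, and let $\vartheta$ be admissible. With $\theta+\vartheta$ in place of $\theta$, the reduced Hamiltonian is of class $C^2$ and has the same quadratic part. Its flow is $C^1$, so Sec.~\ref{subsecgen} yields a continuous family of $C^2$ functions $f_t$ with the same Hessians $S_t$. If $t_0$ were not a bifurcation instant, Lemma~\ref{lemgroups} would apply near $t_0$. By (\ref{muS}), no pair $a,b$ near $t_0$ would satisfy (\ref{crit}). Hence $t_0$ is forced.

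Now suppose that $t_0$ is not essential. Since $\gamma$ passes only once through $\gamma(t_0)$, we can choose $t_2-t_1$ and the tube so small that $(t_1,t_2)\times\{|y|<\delta\}$ embeds in the given neighborhood of $\gamma(t_0)$, with image disjoint from that of the rest of the tube. It then suffices to find a potential $V$, compactly supported in this set and with vanishing $2$-jet along $y=0$, such that $h+V$ has no bifurcation at $t_0$. The required form is $\vartheta=-Vd\tau$.

Let $J\subset(t_1,t_2)$ be an open interval around $t_0$ in which no pair satisfies (\ref{crit}). If $J$ contains a nonconjugate instant $a$, then by (\ref{muS}) the path $S|_J$ has type $k=\ind S_a$. Otherwise it has type $*$.

\medskip\noindent
{\sl The tame case.} Take $P$ from Lemma~\ref{lemmodel}, and take the smooth potential $V$ given by Lemma~\ref{lemjets} for $d_0=6$. Then $|\nabla f^V_t(\xi)|\geq c|\xi|^5-O(|\xi|^6)$ near $(t_0,0)$, so $t_0$ is not a bifurcation instant.

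\medskip
For the general case, fix compact intervals $I\subset I'\subset J$, with $t_0$ interior to $I$ and $I$ interior to $I'$. By a {\sl homogeneous potential} we mean a function $W(t,y)$ that is positively homogeneous of degree $2$ in $y$, smooth for $y\neq0$, and zero for $t$ outside a fixed compact subset of $(t_1,t_2)$. Let $\|W\|$ be its $C^2$ norm on $[t_1,t_2]\times\{|y|=1\}$. The gradient $\nabla_yW$ is Lipschitz in $y$, with constant $O(\|W\|)$.

\medskip\noindent
{\sl Step 1: there is a smooth family of homogeneous potentials $W^\lambda$, $0<\lambda\leq1$, with $\|W^\lambda\|\to0$, such that the system of $h_2+W^\lambda$ has no nonzero solution with $y(0)=y(t)=0$ and $t\in I$.}

Let $S^\lambda$ be given by Proposition~\ref{propresolution}, and let $\beta_0$ be a cutoff function supported in $J$ and equal to $1$ on $I'$. We apply Lemma~\ref{lemlinear} to $S+\beta_0(S^\lambda-S)$ for small $\lambda$, and then rescale $\lambda$. Cutting off to the right of $I'$, we get quadratic potentials $W_0^\lambda$ with $\|W_0^\lambda\|\to0$. In type $k$ we take $W^\lambda=W_0^\lambda$.

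Consider type $*$, and let $\lambda$ range in a compact subset of $(0,1]$; we omit it from the notation. For $t\in I'$, the vector $v_t$ defines a nonzero solution $(\bar y_t,\bar\eta_t)$ of the linear system of $h_2+W_0$, smooth in $t$, with $\bar y_t(0)=\bar y_t(t)=0$. Put $u(t)=-B_t\bar\eta_t(t)$, which is nonzero. Let $\beta_1\geq0$ be a cutoff function supported in the interior of $I'$ and equal to $1$ near $I$, and let
\[
U(s,y)=\beta_1(s)\,e^{\alpha s}\,|y|\,\bigl(y\cdot u(s)\bigr).
\]
Let $\mathcal K$ be the compact set of all triples $(t,y,\eta)$ in which $t\in I$ and $(y,\eta)$ solves the linear system with $|\eta(0)|=1$ and $y(0)=y(t)=0$. We claim that for all large $\alpha$
\begin{equation}\label{positive}
\int_0^t\nabla_yU(s,y(s))\cdot\bar y_t(s)\,ds>0\qquad\text{on }\mathcal K .
\end{equation}
As $s\uparrow t$ we have, uniformly on $\mathcal K$,
\[
y(s)=(t-s)\bigl(-B_t\eta(t)+o(1)\bigr),\qquad\bar y_t(s)=(t-s)\bigl(u(t)+o(1)\bigr),
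\]
and $B_t\eta(t)\neq0$. Moreover $\nabla_y\bigl(|y|(y\cdot u)\bigr)\cdot u\geq|y||u|^2$. So there are $c,C,\delta_0>0$, independent of $\alpha$, such that the integrand is at least $c(t-s)^2e^{\alpha s}$ on $[t-\delta_0,t]$ and at least $-Ce^{\alpha s}$ elsewhere. For large $\alpha$ the integral is therefore at least $e^{\alpha t}(c\alpha^{-3}-Ce^{-\alpha\delta_0})>0$. This proves (\ref{positive}).

Now let $(y,\eta)$ solve the system of $h_2+W_0+\varepsilon U$, with $\varepsilon>0$, $|\eta(0)|=1$ and $y(0)=y(t)=0$ for some $t\in I$. Then
\[
\frac d{ds}\bigl(\eta\cdot\bar y_t-y\cdot\bar\eta_t\bigr)=-\varepsilon\,\nabla_yU(s,y)\cdot\bar y_t ,
\]
so the integral in (\ref{positive}) vanishes for this solution. If such solutions existed for a sequence $\varepsilon\to0$, a subsequence would converge to an element of $\mathcal K$, contradicting (\ref{positive}). Hence there are none for small $\varepsilon$.

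These choices are uniform on compact sets of $\lambda$. We can thus choose first a smooth function $\alpha(\lambda)$, and then a smooth function $\varepsilon(\lambda)>0$ so small that, in addition, $\varepsilon(\lambda)\|U^\lambda\|\to0$. Then $W^\lambda=W_0^\lambda+\varepsilon(\lambda)U^\lambda$ completes Step 1.

\medskip\noindent
{\sl Step 2: letting $\lambda$ vary slowly with $|y|$.}
By Step 1, compactness and homogeneity, there is a continuous $c(\lambda)>0$ such that the solutions of the system of $h_2+W^\lambda$ with $y(0)=0$ satisfy
\begin{equation}\label{gap}
|y(t)|\geq c(\lambda)\,|\eta(0)|\qquad(t\in I).
\end{equation}
We choose a smooth function $\lambda(L)$, tending to $0$ as $L\to\infty$, such that for large $L$ the potentials $W_L=W^{\lambda(L)}$ satisfy
\begin{equation}\label{slow}
c(\lambda(L))\geq L^{-1/2},\qquad\|\partial_LW_L\|+\|\partial_L^2W_L\|\leq L^{-1}.
\end{equation}
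To do so, let $\lambda$ run through the intervals $[\frac1{j+1},\frac1j]$ in turn. Before entering the $j$-th interval, wait until $L^{-1/2}$ is smaller than the minimum of $c$ on it. Then cross it by a smooth step function of $\varepsilon_j\log L$, suitably translated, with $\varepsilon_j>0$ small.

For small $|y|$ we define
\[
V(t,y)=W_{-\log|y|}(t,y),\qquad V(t,0)=0,
\]
and we cut $V$ off away from $y=0$. Since $\|W_L\|\to0$, (\ref{slow}) shows that the derivatives of $V$ of order $j\leq2$ are $o(|y|^{2-j})$, uniformly in $t$. Thus $V$ is of class $C^2$, and its $2$-jet vanishes along $y=0$.

Let $z=(y,\eta)$ solve the system of $h+V$ with $y(0)=0$ and $|\eta(0)|=\rho$, where $\rho>0$ is small, and put $L=-\log\rho$. The constants below do not depend on $\rho$. We have $|z|\leq C\rho$ on $[0,t_2]$. For $0<|y|\leq C\rho$, all numbers between $L$ and $-\log|y|$ exceed $L/2$. So (\ref{slow}) gives
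\[
|\nabla_yV(t,y)-\nabla_yW_L(t,y)|\leq\frac{C'}L\,|y|\Bigl(1+\Bigl|\log\frac{|y|}\rho\Bigr|\Bigr)\leq\frac{C''\rho}L .
\]
Also $\nabla(h-h_2)=O(\rho^2)$ along $z$. Hence $z$ solves the system of $h_2+W_L$ up to an error $O(\rho/L)$. These systems are uniformly Lipschitz, so by Gronwall's inequality $z$ stays within $O(\rho/L)$ of the exact solution with the same initial value. From (\ref{gap}) and (\ref{slow}) we conclude that
\[
|y(t)|\geq\rho\bigl(L^{-1/2}-O(L^{-1})\bigr)>0\qquad(t\in I)
\]
for all small $\rho$. Thus $t_0$ is not a bifurcation instant for $h+V$, and Theorem~\ref{thmmain} is proved.

\medskip
For Corollary~\ref{corisolated}, let $t_0$ be an isolated conjugate instant. If the Maslov index across it is nonzero, then $t_0$ is essential. By Lemma~\ref{lemgroups} it is also a bifurcation instant for every smooth field with the same $1$-jet along $\gamma$, since such a field has the same path $\ell$. If the index is zero, then $S_t$ has the same index $k$ on both sides of $t_0$. By continuity of the eigenvalues, $S$ has type $k$ near $t_0$, so $t_0$ is not essential. The corollary now follows from Theorem~\ref{thmmain} and Lemma~\ref{lemnormal}.\qed

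\begin{remark}\label{remconformal}
At an instant that is not essential, bifurcation can also be prevented by keeping $\sigma$ and replacing $g$ by $(1-V/\kappa)g$, a metric with the same $2$-jet as $g$ along $\gamma$. The energy level then becomes $H=\kappa-V$. Since $\partial H/\partial p_\tau=1$ along $\gamma$, the reduced Hamiltonian becomes $h+V\phi(t,y,\eta,V)$, where $\phi$ is smooth and $\phi(t,0,0,0)=1$. The factor $\phi$ only affects the remainder $O(|\xi|^{d+1})$ in the proof of Lemma~\ref{lemjets} and the error $O(\rho^2)$ in Step 2. Both constructions therefore apply. The conformal factor is of class $C^2$ in general, and smooth at tame instants.
\end{remark}

\end{document}
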